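\documentclass[pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\vp{\varphi}
\def\t{\vartheta}
\def\e{\varepsilon}
\def\im{\operatorname{Im}}
\def\bx{\mathbf{x}}
\def\TT{\mathbb{T}}
\begin{document}
\title{Phase slips and an exact correlation law for chimeras on a social-type network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a social-type network, a core of interacting phase oscillators drives many passive ones. Pikovsky observed that passive units driven by a chimera are strongly correlated, and attributed this to negative transversal Lyapunov exponents. We derive the exact relation between the two. The mean phase distance at a small separation $\Delta$ is $\pi\kappa\Delta\ln(1/\Delta)$. On average over $\ln\Delta$, the cross-correlation has a cusp, $1-c\simeq\pi^2\kappa\Delta$, and the phase differences follow a universal distribution. The constant $\kappa$ is determined by the transversal exponent continued to complex positions. We prove these laws for any stationary ergodic core, deterministic or random, that obeys two conditions on finite-time exponents. We verify both conditions, and show that $\kappa>0$, for the Abrams--Strogatz ring with arbitrarily weak noise in the core.
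\end{abstract}
\maketitle

\section{Introduction}

A ring of identical, nonlocally coupled oscillators can split into a synchronous and an asynchronous domain~\cite{KB,AS}. Pikovsky~\cite{P} used such a chimera as the active core of a social-type network (STN), in which many passive units feel the field of the core but do not act back. His simulations show a nearly continuous profile of passive phases, broken by phase slips. They also show a cross-correlation $c(\Delta)$ that tends to one at small separation $\Delta$, and a negative transversal Lyapunov exponent (LE) $\lambda_t$. These observations were linked by a linear estimate, offered there as a rough one, in which phase differences are of order $\Delta/|\lambda_t|$. It would give $1-c=O(\Delta^2)$.

Several other results bear on this link. Peter, Gong and Pikovsky~\cite{PGP}, who introduced STNs and described the aging of slips, found the correlation of two detuned oscillators under weak common white noise by averaging. Kuramoto and Nakao~\cite{KN} argued that fluctuations of finite-time LEs lead to power-law correlations, in general with parameter-dependent exponents. Recent work on internal reliability~\cite{M,PBI} treats transversal LEs of exact replicas of active units, which corresponds to $\Delta=0$. The closest rigorous result is that of Gorodetski and Kleptsyn~\cite{GK}. For products of independent $2\times2$ matrices that depend monotonically on a parameter, they showed that jumps of the projective phase are distributed uniformly in time, and according to the density of states in the parameter. In an STN the driving is correlated in time. It is also not monotone in the position, so slips can have both signs and frequency differences do not count them.

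Here we count slips as complex zeros, find the distribution of their widths, and obtain the short-distance statistics with exact constants. Neither independence, monotonicity nor weak forcing is needed. Section~\ref{sec:bm} gives the model and the results. Section~\ref{sec:sl} describes the slips in a snapshot, and Section~\ref{sec:st} derives the statistical properties.

\section{Basic Model}
\label{sec:bm}

There are $N\ge2$ active units at $x_n=(n-1)/N$, and a passive unit at each point $y$ of the ring $\TT=\mathbb R/\mathbb Z$:
\begin{align}
d\vp_n&=\frac1N\sum_{k=1}^N G(x_k-x_n)\sin(\vp_k-\vp_n-\alpha)\,dt+\sigma\,dW_n\;,\label{eq:a}\\
\dot\t(y)&=\frac1N\sum_{k=1}^N G(x_k-y)\sin(\vp_k-\t(y)-\alpha)\;.\label{eq:p}
\end{align}
Here $G(x)=1+A\cos2\pi x$, and the $W_n$ are independent Wiener processes. The model of Ref.~\cite{P} has $\sigma=0$. A \emph{regime} is a stationary ergodic solution $\vp(t)$, $t\in\mathbb R$, and $\langle\cdot\rangle$ is the average over it. For $\sigma>0$ the regime is unique. For $\sigma=0$ any ergodic invariant measure is allowed, attracting or not.

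Like any sinusoidally forced phase equation~\cite{WS}, Eq.~\eqref{eq:p} can be made linear. Put $\psi=|\psi|(\cos\frac\t2,\sin\frac\t2)$. Then it follows from
\begin{equation}
\dot\psi=X\psi,\qquad X(y,t)=\frac1{2N}\sum_k G(x_k-y)
\begin{pmatrix}\cos(\vp_k-\alpha)&\sin(\vp_k-\alpha)\\ \sin(\vp_k-\alpha)&-\cos(\vp_k-\alpha)\end{pmatrix}.
\end{equation}
The propagator $U_{s,t}(y)$ from time $s$ to time $t$ has determinant one, so $\|U^{-1}\|=\|U\|$. For a real unit initial vector $w$, direct differentiation gives
\begin{equation}
J_{0,t}:=\partial\t(t)/\partial\t(0)=|U_{0,t}(y)w|^{-2}\;.
\label{eq:J}
\end{equation}

The matrix $X$ is entire in $y$. Let $K$ bound $\|X\|$ and $\|\partial_yX\|$ for $|\im y|\le2$. On this strip define
\[
\gamma_T(y)=T^{-1}\langle\ln\|U_{0,T}(y)\|\rangle,\qquad \gamma=\lim_{T\to\infty}\gamma_T=\inf_T\gamma_T\;.
\]
As the decreasing limit of $\gamma_{2^k}$, the function $\gamma$ is subharmonic (cf.~\cite{CS}). It satisfies $0\le\gamma\le K$ and $\gamma(\bar y)=\gamma(y)$. Hence $\nu=\nabla^2\gamma/2\pi$ is a positive measure, symmetric under conjugation and without atoms. It is the analogue of the bifurcation measure of Deroin and Dujardin~\cite{DD}.

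Let $\rho$ be the restriction of $\nu$ to the real ring. Equivalently, $\rho=\pi^{-1}\partial_h\gamma(y+ih)|_{h=0+}$ in the weak sense; a derivative of this type appears in Avila's theory of quasiperiodic cocycles~\cite{Av}.

We use two conditions. The first says that passive units forget their initial state exponentially fast. The second says that cancellations between successive stretches of time are rare.
\begin{enumerate}
\item[(A1)] There are $a,C>0$ and $0<\eta_0<1$ such that
$\mathbb P(|U_{0,T}(y)w|\le e^{aT})\le Ce^{-aT}$
for all $T\ge0$, all real unit $w$, and $|\im y|\le\eta_0$.
\item[(A2)] Put $w=(1,0)$ and $Z_{n,\ell}(y)=\prod_{j=1}^n\|U_{(j-1)\ell,j\ell}(y)\|\big/|U_{0,n\ell}(y)w|$. There is $\mu>1/2$ such that
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1{n\ell}\ln\sup_{y\in I}\langle Z_{n,\ell}(y)^\mu\rangle=0
\]
for every \emph{admissible} arc $I$, that is, every closed arc avoiding a fixed finite set (for example, the sites $x_n$).
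\end{enumerate}

By Oseledets' theorem $T^{-1}\ln|U_{0,T}w|$ tends to $\pm\gamma$, and (A1) selects the plus sign. By \eqref{eq:J} the transversal LE is $\lambda_t=-2\gamma\le-2a$ (cf.~\cite{PBI}). The constant that governs the correlations is
\begin{equation}
\kappa=\int_\TT\frac{\rho(dy)}{|\lambda_t(y)|}\;.
\label{eq:kappa}
\end{equation}

Let $\psi_T(y)=U_{-T,0}(y)w$ with $w=(1,0)$. It represents the profile $\t_T(y)$ grown from $\t\equiv0$ during a time $T$. We measure the distance between directions by $d(\psi,\tilde\psi)=|\psi\wedge\tilde\psi|/(|\psi||\tilde\psi|)$, where $\wedge$ is the determinant. For real vectors it equals $|\sin\frac{\t-\tilde\t}2|$. For $0\le s\le1$ we have $|\psi_T\wedge\psi_{T+s}|\le e^K$, so (A1) gives $\langle d(\psi_T,\psi_{T+s})\rangle\le Ce^{-aT}$. (Constants $C$ may change from line to line.) Thus there is a limiting direction $\psi_\infty$, and
\begin{equation}
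\langle d(\psi_T(y),\psi_\infty(y))\rangle\le Ce^{-aT},\qquad|\im y|\le\eta_0\;.
\label{eq:forget}
\end{equation}
By the same argument it does not depend on $w$. For real $y$ it defines the stationary snapshot $\t(y)$.

Following Refs.~\cite{P,PGP}, we use the observables
\[
e^{i\theta}=\frac{e^{i\t}-z}{1-\bar ze^{i\t}},\quad
D(y,\Delta)=\Big|\sin\frac{\theta(y+\Delta)-\theta(y)}2\Big|,\quad
c(\Delta)=\Big|\int_\TT\langle e^{i\theta(y+\Delta)-i\theta(y)}\rangle dy\Big|\;.
\]
Here $z$ is any function of $\vp(0)$ with $|z|<1$ and $\langle(1-|z|)^{-2}\rangle<\infty$. The choice $z=0$ gives the original phases.

\begin{theorem}\label{th1}
Let a regime satisfy (A1) and (A2), and let $q$ be a real Lipschitz function on $[0,1]$ with $q(0)=0$. As $\Delta\to0$,
\begin{gather}
\frac1{\Delta\ln(1/\Delta)}\int_\TT D(y,\Delta)\,dy\;\to\;\pi\kappa\;,\label{eq:r1}\\
\frac1{\ln(1/\Delta)}\int_\Delta^{1/2}\frac{dx}{x^2}\int_\TT q(D(y,x))^2dy\;\to\;\kappa I_q,\qquad I_q=\pi\int_0^1\frac{q(D)^2\,dD}{D^2\sqrt{1-D^2}}\;,\label{eq:r2}\\
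\frac1{\ln(1/\Delta)}\int_\Delta^{1/2}\frac{1-c(x)}x\,\frac{dx}x\;\to\;\pi^2\kappa\;.\label{eq:r3}
\end{gather}
Moreover, as $T\to\infty$,
\begin{equation}
\frac1T\int_\TT|\partial_y\t_T|\,dy\;\to\;2\pi\rho(\TT)\;.
\label{eq:r4}
\end{equation}
The random quantities converge in $L^1(\mathbb P)$.
\end{theorem}

So \eqref{eq:r1} and \eqref{eq:r2} hold in a single typical snapshot as well as on average. Equation~\eqref{eq:r2} says that, on average over $\ln\Delta$, the fraction of pairs with $D>D_0$ is $\pi\kappa\Delta\sqrt{1-D_0^2}/D_0$. Equation~\eqref{eq:r4} identifies $\rho(\TT)$ as the number of slips created per unit time.

\begin{theorem}\label{th2}
Let $\sigma>0$, $A\ne0$, $N\ge2$, and let $\alpha$ be arbitrary. Then (A1) and (A2) hold, $\sup_y\lambda_t(y)<0$, and $0<\kappa<\infty$. For $N\ge6$, the order parameter $z=N^{-1}\sum_ne^{i\vp_n}$ used in Ref.~\cite{P} is an allowed choice of $z$.
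\end{theorem}

When $\kappa>0$, the linear estimate therefore misses a logarithm in the mean distance and a full power of $\Delta$ in the correlation.

\section{Phase Slips in a Snapshot}
\label{sec:sl}

In this section we assume (A1) and (A2). ``With high probability'' (w.h.p.) refers to $T\to\infty$, and random $o(\cdot)$ terms are understood in probability. A prime on a function denotes $\partial_y$.

Let $\xi$ be uniform on the unit sphere of $\mathbb C^2$ and independent of the core. Put
\[
g_T(y)=\xi\cdot\psi_T(y),\qquad f_T(y)=g_T(y)/\overline{g_T(\bar y)}\;,
\]
with the bilinear dot product. For real vectors, $c_\xi|\psi|\le|\xi\cdot\psi|\le|\psi|$, where $c_\xi>0$ almost surely. On the ring, $f_T$ is a M\"obius image of $e^{i\t_T}$. An isolated zero $\zeta=y_0+i\e$ of $g_T$ near the ring turns the phase by $2\pi$ over a distance of order $|\e|$. We call $|\e|$ its \emph{width}.

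\subsection{Number of slips}

Let $n_T(I,h)$ be the number of zeros of $g_T$ with $y_0\in I$ and $|\e|\le h$, counted with multiplicity.

\begin{lemma}\label{l1}
Let $I$ be an arc and let $h=h(T)\to0$. Then $n_T(I,h)\le(\rho(I)+o(1))T$. This bound also holds with any other real unit $w$, and with $I$ enlarged by $o(1)$. If in addition $\ln(1/h)=o(T)$, then $n_T(I,h)=(\rho(I)+o(1))T$.
\end{lemma}

\begin{proof}
For each $y$, the variable $\ln(|g_T|/|\psi_T|)$ has a fixed integrable distribution. Also $T^{-1}\ln|\psi_T|\to\gamma$ in probability, and it is bounded by $K$. By Fubini's theorem,
\begin{equation}
T^{-1}\ln|g_T|\to\gamma\quad\text{in }L^1(\mathbb P\times d^2y)\text{ on }|\im y|<\eta_0\;.
\label{eq:L1}
\end{equation}
Taking the Laplacian, $T^{-1}\sum_\zeta\phi(\zeta)\to\int\phi\,d\nu$ in $L^1(\mathbb P)$ for smooth test functions $\phi$. Since $\nu$ has no atoms, this gives the upper bounds, with errors that are small in mean.

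For the lower bound, Jensen's formula in a strip gives
\[
\Gamma_T(h):=\int_\TT\big\langle\ln|\psi_T(y+ih)|-\ln|\psi_T(y)|\big\rangle dy=\pi\int_0^h\langle n_T(\TT,s)\rangle\,ds\;.
\]
Here we averaged over $\xi$ and used $|\psi_T(\bar y)|=|\psi_T(y)|$. The same formula for $\gamma$ gives
\[
\Gamma(h):=\int_\TT[\gamma(y+ih)-\gamma(y)]\,dy\ge\pi h\rho(\TT)\;.
\]
By stationarity,
\[
\frac d{dT}\langle\ln|\psi_T|\rangle=\big\langle\operatorname{Re}(\bar\psi_T\cdot X(y,0)\psi_T)/|\psi_T|^2\big\rangle\;.
\]
The quantity averaged on the right is Lipschitz in the direction of $\psi_T$. By \eqref{eq:forget} the derivative converges exponentially and uniformly in the strip, and its limit must be $\gamma(y)$.

Take $T_1=a^{-1}\ln(1/h)=o(T)$. Since $\Gamma_{T_1}\ge0$,
\[
\pi h\langle n_T(\TT,h)\rangle\ge\Gamma_T(h)\ge(T-T_1)\Gamma(h)-Ce^{-aT_1}\ge\pi h\,[(T-T_1)\rho(\TT)-C]\;.
\]
Together with the upper bound in mean, this gives $n_T(\TT,h)/T\to\rho(\TT)$ in $L^1(\mathbb P)$. The upper bounds for $I$ and for its complement must then both be attained.
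\end{proof}

\subsection{Widths of slips}

We first exclude degenerate zeros. The first bound below is of Craig--Simon type~\cite{CS}.

\begin{lemma}\label{l2}
On an admissible arc $I$ the function $\gamma$ is continuous. There is a nonrandom $E=E(T)\ge T$, with $\ln E=o(T)$, such that w.h.p., for all $y_0\in I$,
\begin{gather}
\|\partial_y^jU_{s,t}(y)\|\le Ee^{\gamma(y_0)(t-s)}\quad(j=0,1,2;\ |y-y_0|\le\tfrac1T;\ -T\le s\le t\le0),\label{eq:up}\\
|g_T(y_0)|+|g_T'(y_0)|\ge E^{-1}e^{\gamma(y_0)T}\;.\label{eq:low}
\end{gather}
In \eqref{eq:up}, $y$ may be complex.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\mu n\ell(\gamma_\ell-\gamma_{n\ell})\le\ln\langle Z_{n,\ell}^\mu\rangle$. So (A2) implies $\gamma_\ell\to\gamma$ uniformly on $I$, and $\gamma$ is continuous there. It suffices to prove the two bounds with $E=e^{\delta T}$ for each fixed $\delta>0$.

Cut $[s,t]$ into blocks of length $\ell$ and average over the position of the cuts. This gives
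\[
\ln\|U_{s,t}(y)\|\le2K\ell+\frac1\ell\int_s^t\ln\|U_{r,r+\ell}(y)\|\,dr\;.
\]
For fixed $\ell$ the integrand is Lipschitz in $y$ with a nonrandom constant. Apply Birkhoff's theorem on finite nets of points $y$. It shows that the right side is at most $\gamma_\ell(y_0)(t-s)+o(T)$, uniformly in $s$, $t$, $y_0$ and $|y-y_0|\le2/T$. Taking $\ell$ large and using Cauchy's estimates gives \eqref{eq:up}.

For \eqref{eq:low}, choose $\delta_1>0$ with $(2\mu-1)\delta>(2\mu+1)\delta_1$. Let $Z$ be the ratio in (A2) for the time interval $[-T,0]$; an incomplete last block changes it only by a bounded factor. Fix $\ell$ so that $\langle Z^\mu\rangle\le e^{\delta_1T}$ on $I$ for large $T$. W.h.p.\ the numerator of $Z$ is at least $e^{(\gamma(y)-\delta_1/2)T}$ on all of $I$. Indeed, it is at least $|\psi_T|$, which gives such a bound on a finite net, and the Lipschitz property extends it to $I$.

Suppose that $|\psi_T|+|\psi_T'|\le e^{(\gamma(y_0)-2\delta)T}$ at some $y_0\in I$. By Taylor's formula and \eqref{eq:up},
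\[
|\psi_T(y)|\le e^{(\gamma(y_0)-2\delta+\delta_1)T}\quad\text{for }|y-y_0|\le e^{-\delta T}\;.
\]
Hence $\int_IZ^\mu dy\ge e^{[2\mu(\delta-\delta_1)-\delta]T}$. By Markov's inequality and the choice of $\delta_1$, the probability of this tends to zero. Since $\delta$ is arbitrary and $c_\xi\ge1/T$ w.h.p., we obtain \eqref{eq:low}.
\end{proof}

Define the \emph{age} $t$ of a zero by $|\e|=e^{-2\gamma(y_0)t}$. The next lemma shows that ages are uniformly distributed. It is the counterpart, in our setting, of the equidistribution theorem of Ref.~\cite{GK}.

\begin{lemma}\label{l3}
Let $I$ be admissible and $h=E^{-B}$, where $B$ is a large absolute constant. W.h.p.\ the zeros counted by $n_T(I,h)$ are simple, and their real parts are at least $E^{-3}/2$ apart. For $0<\tau<1$, the number of them with age at most $\tau T$ is $(\tau\rho(I)+o(1))T$. The same holds for each subarc of $I$.
\end{lemma}

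\begin{proof}
We write $\lesssim$ for inequalities up to a factor $E^C$, with $C$ absolute and independent of $B$. Fix one of the zeros, and put $\gamma_0=\gamma(y_0)$ and $S=e^{\gamma_0T}$.

By \eqref{eq:up}, $|g_T(y_0)|\le ES|\e|$, so \eqref{eq:low} gives $|g_T'(y_0)|\ge S/2E$. The bound on $g_T''$ then gives $g_T'=g_T'(y_0)(1+O(1/E))$ on the disc $|y-y_0|\le E^{-3}$. Thus $g_T$ is injective on this disc, which proves the first claim. Also $g_T(y_0)=-i\e g_T'(y_0)(1+O(1/E))$. Since $\im(\bar g_Tg_T')=\im(\bar\xi_1\xi_2)\,\psi_T\wedge\psi_T'$ on the ring, we have at $y_0$
\begin{equation}
|\psi_T|\lesssim e^{\gamma_0(T-2t)},\qquad|\psi_T'|\gtrsim S,\qquad|\psi_T\wedge\psi_T'|\gtrsim e^{2\gamma_0(T-t)}\;.
\label{eq:three}
\end{equation}

Now cut the time interval at $-\tau T$. With $V=U_{-\tau T,0}$ and $\tilde\psi=U_{-T,-\tau T}w$,
\begin{equation}
\psi_T=V\tilde\psi,\qquad\psi_T'=V'\tilde\psi+V\tilde\psi'\;.
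\label{eq:split}
\end{equation}
Fix a small $\delta>0$, and note that $e^{-2\gamma_0\delta T}\le h$ for large $T$. We show that old zeros are already present in the earlier part, and young zeros in the later part.

\emph{Old zeros}, $t\ge(\tau+\delta)T$. At $y_0$ we have $|\tilde\psi|\le\|V\||\psi_T|\lesssim h\tilde S$, where $\tilde S=e^{\gamma_0(1-\tau)T}$. The term $V'\tilde\psi$ in \eqref{eq:split} is then $\lesssim hS$, so \eqref{eq:three} forces $|\tilde\psi'|\gtrsim\tilde S$. The function $\tilde g=\xi\cdot\tilde\psi$ therefore satisfies
\begin{equation}
|\tilde g(y_0)|\lesssim h\tilde S,\qquad|\tilde g'(y_0)|\gtrsim\tilde S,\qquad|\tilde g''|\lesssim\tilde S\ \text{ on }|y-y_0|\le1/T\;.
\label{eq:rouche}
\end{equation}

\emph{Young zeros}, $t\le(\tau-\delta)T$. Let $\psi(r)=U_{-T,r}(y_0)w$. Applying \eqref{eq:up} forward from $-T$ and backward from $0$ gives
\[
|\psi(r)|\lesssim e^{\gamma_0(T-t-|r+t|)}\;.
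\]
Since $X$ is traceless, $\psi_T\wedge\psi_T'=\int_{-T}^0\psi\wedge X'\psi\,dr$. By \eqref{eq:three}, $|\psi(r_*)|\gtrsim e^{\gamma_0(T-t)}$ at some time $r_*$. Hence $e^{\gamma_0|r_*+t|}\lesssim1$, and \eqref{eq:up} gives $|\psi(-t)|\gtrsim e^{\gamma_0(T-t)}$. The unit vector $\mathbf e$ along $\psi(-t)$ is thus contracted in both directions of time:
\[
|U_{-t,0}\mathbf e|\lesssim e^{-\gamma_0t},\qquad|U_{-\tau T,-t}^{-1}\mathbf e|\lesssim e^{-\gamma_0(\tau T-t)}\;.
\]
For a real unit vector $u$, split $U_{-\tau T,-t}u$ into its components along $\mathbf e$ and normal to it. The normal one has length $|U_{-\tau T,-t}^{-1}\mathbf e\wedge u|$. Propagating both to time $0$ gives
\[
\|V\|\lesssim e^{\gamma_0(\tau T-2t)}+e^{\gamma_0(2t-\tau T)}\lesssim h\tilde S,\qquad\text{now with }\tilde S=e^{\gamma_0\tau T}\;.
\]
Then \eqref{eq:three} and \eqref{eq:split} force $\|V'\|\gtrsim\tilde S$.

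Choose one real unit vector $\tilde w$, uniformly and independently of everything else. At a given zero, $|V'\tilde w|<T^{-2}\|V'\|$ has probability $O(T^{-2})$, and there are $O(T)$ zeros. So w.h.p.\ $\tilde g=\xi\cdot V\tilde w$ satisfies \eqref{eq:rouche} at all young zeros.

\emph{Counting.} For large $B$, Rouch\'e's theorem and \eqref{eq:rouche} give a zero of $\tilde g$ within $E^{-4}$ of $y_0$. Different zeros of $g_T$ give different zeros of $\tilde g$, by the separation proved above. By stationarity, the upper bound of Lemma~\ref{l1} applies to the two functions $\tilde g$, with durations $(1-\tau)T$ and $\tau T$. So there are at most $((1-\tau)\rho(I)+o(1))T$ old zeros and at most $(\tau\rho(I)+o(1))T$ young ones. By Lemma~\ref{l1} the total number is $(\rho(I)+o(1))T$. As $\tau$ and $\delta$ are arbitrary, the claim follows. The argument is unchanged for a subarc.
\end{proof}

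Since $\rho$ has no atoms, finite unions of admissible arcs carry as much of its mass as we wish. Let such unions exhaust the ring slowly enough, as $T\to\infty$, that $\ln E=o(T)$ and Lemma~\ref{l3} remain valid. From now on, \emph{slips} are the zeros described by that lemma. Their number is $(\rho(\TT)+o(1))T$.

Set
\begin{equation}
L=\ln(1/\Delta),\qquad T=4L/a\;.
\label{eq:T}
\end{equation}
For $0<\beta\le2$, a slip has width at least $\Delta^\beta$ exactly when its age is at most $\beta L/|\lambda_t(y_0)|$, which is less than $T$. Apply Lemma~\ref{l3} on short arcs, where $\lambda_t$ is nearly constant. This gives
\begin{equation}
\#\{\text{slips of width}\ge\Delta^\beta\}=(\beta\kappa+o(1))L\;.
\label{eq:count}
\end{equation}
Thus $\kappa$ is the number of slips per unit of logarithmic width.

\subsection{The profile between slips}

To a zero $\zeta$ we attach the factor
\[
b_\zeta(y)=\frac{\sin\pi(y-\zeta)}{\sin\pi(y-\bar\zeta)}\;.
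\]
On the ring it has modulus one and winds once, monotonically. With $|y-y_0|$ the distance along the ring,
\begin{equation}
|b_\zeta-1|\le C|\e|/|y-y_0|,\qquad|b_\zeta'|\le C|\e|/|y-y_0|^2\;.
\label{eq:b}
\end{equation}

\begin{lemma}\label{l4}
(i) On the ring $f_T=F\prod b_\zeta$, where the product runs over all slips and $o(T)$ other zeros, $|F|=1$, and $\max|F'|=o(T)$.

(ii) For every path of the core and every $T\ge1$, we have $e^{i\t_T}=F\prod b_\zeta$ with at most $CT$ factors, $|F|=1$, and $\max|F'|\le CT$. This part does not need (A1) or (A2).
\end{lemma}

\begin{proof}
(i) Choose $\eta<\eta_0$ such that $\nu$ has no mass on $|\im y|=\eta$. Divide $f_T$ by the factors $b_\zeta$ of all zeros with $|\e|<\eta$. The quotient $F$ is holomorphic and has no zeros in this strip, and
\begin{equation}
\ln|F(y)|=\ln|g_T(y)|-\ln|g_T(\bar y)|-\sum_\zeta\ln|b_\zeta(y)|\;.
\label{eq:F}
\end{equation}
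Divide by $T$. By \eqref{eq:L1}, the difference of the first two terms tends to zero in $L^1(d^2y)$. The map $\zeta\mapsto\ln|b_\zeta|\in L^1$ is continuous, so the sum tends to $\int_{|\im\zeta|<\eta}\ln|b_\zeta|\,\nu(d\zeta)$. This vanishes, because $b_{\bar\zeta}=1/b_\zeta$ and $\nu$ is symmetric.

The interior gradient estimate for the harmonic function $\ln|F|$ now gives $\max_\TT|F'|=o(T)$. The number of zeros that were used but are not slips is $[\nu(0<|\im y|<\eta)+o(1)]T$. It remains to let $\eta\to0$ slowly.

(ii) For $\xi=(1,i)/\sqrt2$ we have $f_T=e^{i\t_T}$. The subharmonic function $\ln|g_T|$ is at most $KT$ for $|\im y|\le2$ and at least $-KT-1$ on the ring. By the mean value inequality, its $L^1$ norm on $|\im y|\le3/2$ is $O(T)$. So there are $O(T)$ zeros with $|\e|<1$. With $\eta=1$, the function \eqref{eq:F} has $L^1$ norm $O(T)$, and the gradient estimate applies again.
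\end{proof}

\section{Statistical Properties}
\label{sec:st}

\subsection{Cross-correlations}

We now prove Theorem~\ref{th1}, with $T$ and $L$ as in \eqref{eq:T}. For a function $f$ of modulus one, put $D_f(y,x)=\frac12|f(y+x)-f(y)|$ and
\[
\mathcal D(f)=\frac1\Delta\int_\TT D_f(y,\Delta)\,dy,\qquad
\mathcal E_q(f)=\int_\Delta^{1/2}\frac{dx}{x^2}\int_\TT q(D_f(y,x))^2dy\;.
\]
We write $\mathcal E$ when $q(D)=D$; in that case $I_q=\pi^2/2$. Since $|D_{fg}-D_f|\le D_g$,
\begin{equation}
|\mathcal D(fg)-\mathcal D(f)|\le\mathcal D(g),\qquad
\big|\mathcal E_q(fg)^{1/2}-\mathcal E_q(f)^{1/2}\big|\le\operatorname{Lip}(q)\,\mathcal E(g)^{1/2}\;.
\label{eq:tri}
\end{equation}
Also, replacing $f$ by $\tilde f$ changes either functional by at most $C\|f-\tilde f\|_{L^1}/\Delta$.

\emph{Upper bounds.} Clearly $\mathcal D(f)\le\frac12\int|f'|$. Parseval's identity gives $\mathcal E(f)\le\frac{\pi^2}2\sum_k|k||\hat f_k|^2$, which is at most $C\max|f'|$.

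A product $b$ of $n$ factors $b_\zeta$ has the form $B_+\bar B_-$, where $B_\pm$ are Blaschke products in $e^{2\pi iy}$ of total degree $n$. Dirichlet's principle, with $B_+\bar B_-$ as the trial function in the unit disc, gives
\[
\pi\sum_k|k||\hat b_k|^2\le\iint\big(|\partial B_+|^2+|\partial B_-|^2\big)=\pi n\;.
\]
Hence
\begin{equation}
\mathcal D(b)\le\pi n,\qquad\mathcal E(b)\le\pi^2n/2\;.
\label{eq:n}
\end{equation}

\emph{Negligible factors.} By \eqref{eq:tri} and \eqref{eq:n}, we may drop $F$ and the $o(T)$ extra zeros in Lemma~\ref{l4}(i) at a cost $o(L)$. Fix a small $\delta>0$. By \eqref{eq:count}, there are $(2\delta\kappa+o(1))L$ slips with widths between $\Delta^{1+\delta}$ and $\Delta^{1-\delta}$. Dropping them costs $O(\sqrt\delta L)$. By \eqref{eq:b}, the product over all narrower slips is within $O(L^2\Delta^{1+\delta})$ of $1$ in $L^1$, so dropping it costs $o(1)$. What remains is a product $b$ over $n=((1-\delta)\kappa+o(1))L$ slips, with widths between $\Delta^{1-\delta}$ and $h$.

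\emph{Contribution of one slip.} Fix $R$ and consider the windows $y=y_0+|\e|u$, $|u|\le R$. By Lemma~\ref{l3} they are disjoint. By \eqref{eq:b}, in each window the product of the other factors has $u$-derivative $O(Th^2E^6)=o(1)$. So $b$ is uniformly $C^1$-close in $u$ to a constant times $e^{\pm i\beta}$, where $\beta=2\arctan u$. Also $\Delta/|\e|\to0$.

Let first $\Delta\to0$ and then $R\to\infty$. Each window contributes $\pi$ to $\mathcal D$. The pairs of points inside it contribute to $\mathcal E_q$ the amount
\[
\iint_{u_1<u_2}\frac{q(D)^2\,du_1du_2}{(u_2-u_1)^2}
=\iint_{-\pi<\beta_1<\beta_2<\pi}\frac{q(D)^2}{4D^2}\,d\beta_1d\beta_2=I_q,\qquad D=\sin\frac{\beta_2-\beta_1}2\;.
\]
These contributions exhaust both bounds \eqref{eq:n}. So all other pairs contribute $o(L)$ to $\mathcal D$ and $\mathcal E$. The same follows for $\mathcal E_q$, because $q(D)^2\le CD^2$. Letting $\delta\to0$, we find that in probability
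\begin{equation}
\mathcal D(f_T)/L\to\pi\kappa,\qquad\mathcal E_q(f_T)/L\to\kappa I_q,\qquad T^{-1}\!\int_\TT|f_T'|\,dy\to2\pi\rho(\TT)\;.
\label{eq:fT}
\end{equation}
The last limit uses the same windows for all the slips, and $\int|b_\zeta'|=2\pi$.

\emph{Return to the observed phases.} Let $\theta_T$ be the M\"obius transform of $\t_T$. Then $e^{i\theta_T}$ equals $f_T$ when $\xi$ is the unit vector along $(1-z,\,i(1+z))$. For $\xi$ in a small neighborhood of this vector, the two functions differ by a M\"obius map that changes all chords by a factor between $1-\delta$ and $1+\delta$.

Given the core, condition $\xi$ to lie in that neighborhood. This change of measure is absolutely continuous and does not depend on $T$, so it preserves convergence in probability. Letting $\delta\to0$ shows that \eqref{eq:fT} holds for $e^{i\theta_T}$.

The map $e^{i\t}\mapsto e^{i\theta}$ has Lipschitz constant $\Lambda=(1+|z|)/(1-|z|)$. By Lemma~\ref{l4}(ii), \eqref{eq:tri} and \eqref{eq:n}, the three ratios in \eqref{eq:fT} for $e^{i\theta_T}$ are at most $C\Lambda^2$, which is integrable. So they converge in $L^1(\mathbb P)$. For $z=0$ this includes \eqref{eq:r4}.

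By \eqref{eq:forget} and the Cauchy--Schwarz inequality,
\[
\big\langle\|e^{i\theta}-e^{i\theta_T}\|_{L^1}\big\rangle\le Ce^{-aT/2}=C\Delta^2\;.
\]
We may therefore replace $\theta_T$ by $\theta$, which proves \eqref{eq:r1} and \eqref{eq:r2}.

Finally, the complex number whose modulus is $c(x)$ has real part $1-2\int\langle D^2\rangle dy$. Its imaginary part is $O(x\ln\frac1x)$ by \eqref{eq:r1}. Hence
\[
1-c(x)=2\int_\TT\langle D(y,x)^2\rangle\,dy+O(x^2\ln^2x)\;,
\]
and \eqref{eq:r2} with $q(D)=D$ gives \eqref{eq:r3}. Theorem~\ref{th1} is proved.

Lemma~\ref{l4}(ii) and \eqref{eq:forget} do not use (A2). So (A1) alone gives $1-c(\Delta)\le C\Delta\ln(1/\Delta)$, which excludes power laws with an exponent below one.

\subsection{Lyapunov exponents}

Here we verify (A1) and (A2) in the setting of Theorem~\ref{th2}. For real $y$, the pair $\bx=(\vp,\t)$ is a diffusion on a torus. We write $\langle\cdot\rangle_\bx$ for averages with initial state $\bx$.

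\emph{Transition density.} The numbers $G(x_k-y)$ have mean one, so one of them is at least one. For that $k$, the first two brackets of $\partial_{\vp_k}$ with the drift have $\t$-components
\[
N^{-1}G(x_k-y)\cos(\vp_k-\t-\alpha)\quad\text{and}\quad-N^{-1}G(x_k-y)\sin(\vp_k-\t-\alpha)\;.
\]
Thus H\"ormander's condition holds uniformly in $\bx$ and $y$. Under this condition the transition density $p_t(\bx,\tilde\bx)$ is smooth for $t>0$, with a bound that depends only on $t$, on bounds for the coefficients and their derivatives, and on the constant in the condition~\cite{KS}. In particular, $p_1$ is bounded uniformly in $y$.

By Girsanov's theorem, on a finite time interval the core stays close to any prescribed continuous path with positive probability. We use paths that move quickly to the configuration $\vp_k=\t+\alpha+\beta$ for all $k$, and then keep this form. Along them
\begin{equation}
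\dot\t=\sin\beta,\qquad\frac d{dt}\ln J_{0,t}=-\cos\beta\;.
\label{eq:ctrl}
\end{equation}
The probability of an open set of paths is lower semicontinuous in the initial state. If it is positive on a compact set of initial states, it is therefore bounded below there.

By \eqref{eq:ctrl}, any state can be approached in time $4$, so $p_4(\bx,\cdot)>0$ on a dense open set. Also $\int p_1(\bx,\tilde\bx)\,d\bx>0$, by the maximum principle for the Fokker--Planck equation. The Chapman--Kolmogorov equation gives $p_5>0$ everywhere. So for fixed $y$, the density $p_5$ lies between two positive constants.

\emph{Condition (A1).} Fix a real $y$ and let $m_t(\bx)=\langle J_{0,t}\rangle_\bx$. The map $\t(0)\mapsto\t(t)$ is a circle diffeomorphism, so $\int m_t\,d\t=2\pi$. The Markov property at time $5$ and the bound $|\frac d{dt}\ln J|\le2K$ then give
\begin{equation}
0<c_1\le m_t(\bx)\le c_2\qquad\text{for all }t\text{ and }\bx\;.
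\label{eq:m}
\end{equation}

The process $Y_t=J_{0,t}\,m_{T-t}(\bx(t))$ is a positive martingale. Use \eqref{eq:ctrl} with $\beta=0$. It shows that there are $t_0,p>0$ such that, from any state, $J$ drops by a factor of at least $4c_2/c_1$ in time $t_0$ with probability at least $p$. The ratio $r=Y_{t+t_0}/Y_t$ thus has conditional mean $1$, and $r\le1/4$ with conditional probability at least $p$. Since
\[
\sqrt r=\tfrac12(1+r)-\tfrac12(1-\sqrt r)^2,
\]
the conditional mean of $\sqrt r$ is at most $1-p/8$. Iterating, we obtain for some $a_1>0$
\begin{equation}
\langle|U_{0,T}w|^{-1}\rangle_\bx=\langle J_{0,T}^{1/2}\rangle_\bx\le Ce^{-a_1T}\;.
\label{eq:half}
\end{equation}

For complex $w$ and real $y$ we have $|Uw|^2=|U\operatorname{Re}w|^2+|U\im w|^2$. So there is $T_0$ such that $\langle|U_{0,T_0}w|^{-1}\rangle\le1/4$ for all complex unit $w$ and all initial states of the core. By continuity, the same holds with $1/2$ in a complex neighborhood of $y$. There the Markov property gives $\langle|U_{0,nT_0}w|^{-1}\rangle\le2^{-n}$. Finitely many such neighborhoods cover the ring, and Markov's inequality yields (A1). In particular, $\lambda_t\le-2a$ at every position.

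\emph{Condition (A2).} Let $\beta$ be the polar angle of the most expanded direction of $U_{1,\ell}$. Then
\[
\|U_{0,\ell}\|/|U_{0,\ell}w|\le e^{2K}\,|\cos(\t(1)/2-\beta)|^{-1}\;.
\]
Given $\bx(1)$, the law of $\beta$ depends only on $\vp(1)$. Bound $p_1$ by a constant and integrate first over $\t(1)$. For any $\mu<1$, the $\mu$th moment of the left side is then at most a constant $C_\mu$, independent of $\ell$, $y$ and $\bx(0)$. The variable $Z_{n,\ell}$ is a product of $n$ such ratios. The Markov property gives $\langle Z_{n,\ell}^\mu\rangle\le C_\mu^n$, which proves (A2).

\emph{The order parameter.} The stationary density of the core is bounded. The quantity $1-|z|$ vanishes only at full synchrony, a set of codimension $N-1$, and it vanishes quadratically. So $(1-|z|)^{-2}$ is integrable for $N\ge6$.

\subsection{Intermittency of gradients}

It remains to show that $\kappa>0$ in Theorem~\ref{th2}. Start from $\t\equiv0$ at time $0$ and put $v_t=\partial_y\t(t)$. By \eqref{eq:r4} and Fatou's lemma, it suffices to prove
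\begin{equation}
\liminf_{T\to\infty}\langle|v_T|\rangle/T>0\quad\text{for almost every }y\;.
\label{eq:goal}
\end{equation}
This growth comes from rare bursts, as in Kesten's theory of random linear recursions~\cite{Ke}. Fix $y$ with $G'(x_1-y)\ne0$. Differentiating \eqref{eq:p} gives
\begin{equation}
v_t=J_{s,t}\Big(v_s+\int_s^t\chi(r)J_{s,r}^{-1}dr\Big),\qquad|\chi|\le2K,
\label{eq:v}
\end{equation}
where $\chi$ is the partial derivative in $y$ of the right side of \eqref{eq:p}.

\emph{Growth of a burst.} By \eqref{eq:m} and \eqref{eq:half},
\[
\Big\langle J_{0,t}\int_0^tJ_{0,r}^{-1/2}dr\Big\rangle_\bx\le c_2\int_0^t\langle J_{0,r}^{1/2}\rangle_\bx\,dr\le C\;.
\]
For large $R$, the event $\int_0^tJ_{0,r}^{-1/2}dr\le R$ therefore contributes at least $c_1/2$ to $\langle J_{0,t}\rangle_\bx$. On this event $J^{-1/2}\le1+KR$, because $|\frac d{dr}J^{-1/2}|\le KJ^{-1/2}$. With $R_*=R(1+KR)$ we get
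\begin{equation}
\Big\langle J_{0,t}\,\mathbf 1\Big\{\int_0^tJ_{0,r}^{-1}dr\le R_*\Big\}\Big\rangle_\bx\ge\frac{c_1}2\qquad\text{for all }t\text{ and }\bx\;.
\label{eq:burst}
\end{equation}

\emph{Start of a burst.} Put $R_1=2KR_*+1$. From \eqref{eq:v}, $|v_t|\le C\sum_{0\le j\le t}J_{j,t}$, so $\langle|v_t|^{1/2}\rangle\le C$ by \eqref{eq:half}. Hence there is $R_0$ such that $|v_t|\le R_0$ with probability at least $1/2$, for every $t$.

From any state we can steer the core so that $v\ne0$, because $\chi$ depends nontrivially on $\vp_1$. We then use \eqref{eq:ctrl} with $\beta=\pi$, for which $\chi=0$ and $\dot v=v$. This brings $|v|$ above $R_1$ and keeps it there. By compactness, one time $t_1$ and one positive lower bound on the probability serve for all initial states with $|v|\le R_0$. In that time $|v|$ cannot exceed some constant $R_2$. Thus
\begin{equation}
\mathbb P(R_1\le|v_k|\le R_2)\ge p_*>0\qquad\text{for all }k\ge t_1\;.
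\label{eq:start}
\end{equation}

\emph{Summation over bursts.} For integers $k$ with $t_1\le k\le T-1$, define the events
\[
\mathcal A_k=\Big\{R_1\le|v_k|\le R_2,\ \int_k^TJ_{k,r}^{-1}dr\le R_*\Big\}\;.
\]
On $\mathcal A_k$, Eq.~\eqref{eq:v} gives $|v_t|\ge J_{k,t}$ for $k\le t\le T$. If $\mathcal A_j$ also occurs for some $j>k$, then $J_{k,j}\le R_2$. The interval $[j,j+1]$ then contributes at least $e^{-2K}/R_2$ to the integral in $\mathcal A_k$. So at most $n_0=1+R_*R_2e^{2K}$ of these events occur together. By the Markov property, \eqref{eq:burst} and \eqref{eq:start},
\[
\langle|v_T|\rangle\ge\frac1{n_0}\sum_k\langle J_{k,T}\mathbf 1_{\mathcal A_k}\rangle\ge\frac{c_1p_*}{2n_0}\,(T-t_1-2)\;.
\]
This proves \eqref{eq:goal}, so $\rho(\TT)>0$. Since $\rho$ is finite and $2a\le|\lambda_t|\le2K$, we have $0<\kappa<\infty$. Theorem~\ref{th2} is proved.

\section{Conclusion}

Under conditions (A1) and (A2), the short-distance statistics of passive units is set by the birth and the sharpening of phase slips. Slips are born at the rate $\rho$, which is the slope of the transversal LE in the imaginary direction, up to the factor $-1/2\pi$. They narrow at the rate $|\lambda_t|$. A snapshot thus holds $\kappa=\int\rho(dy)/|\lambda_t|$ slips per unit of logarithmic width, nearly all of the same arctangent shape. This fixes the constants in \eqref{eq:r1}--\eqref{eq:r3}, and they are the same for the original and the M\"obius-transformed phases.

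The solvable weak-noise model of Ref.~\cite{PGP} offers an independent check. Expanding its Eq.~(6) for small detuning gives $1-c\simeq\pi^2j/|\lambda_t|$, where $j$ is the number of slips per unit time between the two oscillators. This is the constant found in \eqref{eq:r3}.

Two limitations should be stated. First, while \eqref{eq:r1} is an ordinary limit, the cusp law and the distribution of phase differences are proved only on average over $\ln\Delta$. Second, we have verified (A1) and (A2) for every $\sigma>0$, but not for the noise-free chimera with $N=32$ simulated in Ref.~\cite{P}. For that state Theorem~\ref{th1} is conditional. Such chimeras are observed to be long transients~\cite{WO}, so the theorem would be applied to an invariant measure on the underlying chaotic set. The size of $\kappa$ for small $\sigma$ or large $N$ also remains open.

\end{document}
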